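\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\DD{{\mathbb D}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cH{{\mathcal H}}
\def\cV{{\mathcal V}}
\def\cD{{\mathcal D}}

\begin{document}

\title{The Mukai map in higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
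The quotient of a $K3$ surface by a symplectic automorphism of order $\ell$ induces a cyclic \'etale cover on each of its smooth hyperplane sections. This defines the level $\ell$ Mukai map $r_{g,\ell}$, with values in the moduli space $\cR_{g,\ell}$ of level $\ell$ curves of genus $g$. We determine its general fibre, for standard polarizations, in every genus and every level $3\le \ell\le 8$. The map has maximal rank except for $(g,\ell)=(4,3),(6,3),(4,4)$, and it is birational onto its image whenever it is generically finite. Garbagnati and Verra asked whether maximal rank fails in the two genera adjacent to the one where source and target have equal dimension, as it does for $\ell\le 3$. The answer is negative for every $\ell\ge 4$. For $\ell\le 6$ the proof rests on a computation of invariant logarithmic forms on unions of two blown up Del Pezzo surfaces.
\end{abstract}

\maketitle

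\section{Introduction}\label{sec:intro}

Much of what is known about the moduli space $\cM_g$ in low genus comes from curves on $K3$ surfaces. Let $\cP_g$ be the moduli space of triples $(S,H,C)$, where $(S,H)$ is a primitively polarized complex $K3$ surface of genus $g$ and $C\in|H|$ is smooth. The source and the target of the \emph{Mukai map} $m_g:\cP_g\to\cM_g$ have the same dimension for $g=11$. By work of Mori, Mukai and Ciliberto--Lopez--Miranda, cf.\ \cite{Mu1,Mu2,CLM,Be}:
\begin{itemize}
\item[(i)] $m_g$ is dominant for $g\le 9$ and birational for $g=11$;
\item[(ii)] $m_g$ is birational onto its image for $g\ge 13$;
\item[(iii)] $m_{10}$ and $m_{12}$ do not have maximal rank.
\end{itemize}

There is a similar map for the moduli space $\cR_{g,\ell}$ of pairs $(C,\eta)$, where $\eta\in\Pic^0C$ has order $\ell$. Let $\sigma$ be a symplectic automorphism of order $\ell\geq 2$ of a $K3$ surface $S$; by Nikulin \cite{Ni} one has $\ell\le 8$. If $L$ is an ample line bundle of degree $2g-2$ on $X=S/\langle\sigma\rangle$, then $S\to X$ restricts to a cyclic \'etale cover of every smooth curve in $|L|$. We consider \emph{standard} polarizations, namely those whose pullback to $S$ is primitive (cf.\ \S\ref{ss:def}). Writing $\cF_{g,\ell}$ for the moduli space of these polarized surfaces and $\cP_{g,\ell}$ for that of surfaces with a smooth curve in $|L|$, one gets the \emph{level $\ell$ Mukai map}
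\[ r_{g,\ell}:\cP_{g,\ell}\longrightarrow \cR_{g,\ell}. \]
In each level there is one genus $g_\ell$ for which the two dimensions agree:
\[
\begin{array}{c|ccccccc}
\ell&2&3&4&5&6&7&8\\ \hline
g_\ell&7&5&4&3&3&2&2
\end{array}
\]

Level $2$ is the case of Nikulin surfaces. It was settled by Farkas and Verra \cite{FV} and by Knutsen, Lelli-Chiesa and Verra \cite{KLV}: properties (i)--(iii) hold again, with $7$ in the role of $11$. The maps of higher level were introduced by Garbagnati and Verra \cite{GV}. They asked whether the analogue of (iii) persists, that is, whether $r_{g,\ell}$ fails to have maximal rank for $g=g_\ell\pm1$. Their study of level $3$ in low genus gave a positive answer in that case:
\begin{equation}\label{eq:GV}
\text{\emph{the maps $r_{4,3}$ and $r_{6,3}$ do not have maximal rank.}}
\end{equation}
The problem remained open for $\ell\ge4$. In the opposite range $\ell(g-1)>36$, generic injectivity can be deduced from a theorem of Ciliberto, Dedieu and Sernesi \cite{CDS} on $K3$ sections of genus greater than $37$.

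We solve the problem, and describe $r_{g,\ell}$ in all genera.

\begin{thm}\label{thm:main}
Let $3\le\ell\le 8$ and $g\ge2$, and assume $(g,\ell)\notin\{(4,3),(6,3),(4,4)\}$. Then $r_{g,\ell}$ is dominant if $g\le g_\ell$, and birational onto its image if $g\ge g_\ell$.
\end{thm}

Thus for $\ell\ge4$ maximal rank never fails in genus $g_\ell\pm1$. Moreover, $r_{3,5}$, $r_{3,6}$, $r_{2,7}$ and $r_{2,8}$ are birational. Level $4$ does have an exception, but it occurs in the genus $g_4=4$ itself, where a count of dimensions suggests that the map is dominant.

\begin{thm}\label{thm:exc}
The image of $r_{4,4}$ is a divisor, and its general fibre is an irreducible rational curve. The image of $r_{4,3}$ is a divisor, and the general fibre of $r_{6,3}$ is an irreducible rational curve.
\end{thm}

In level $3$ our contribution to Theorem \ref{thm:exc} is that the defect in \eqref{eq:GV} is the smallest possible. The failure of maximal rank is related in \cite{GV} to the problem of finding the Fano threefolds whose hyperplane sections are surfaces of level $\ell$. In this direction we obtain:

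\begin{cor}\label{cor:fano}
Let $(g,\ell)$ be as in Theorem \ref{thm:main}, with $g\ge g_\ell$. Let $S\subset\PP^n$ be a very general surface of $\cF_{g,\ell}$, embedded by the pullback of $L$, and let $\sigma$ act on $\PP^{n+1}$ by fixing the additional coordinate $t$. Then every $\sigma$-invariant threefold in $\PP^{n+1}$ whose section by $t=0$ is $S$ is a cone.
\end{cor}

As in Beauville's treatment of $m_g$ \cite{Be}, the differential of $r_{g,\ell}$ is governed by the cohomology of a twist of $\Omega_S$. For $\ell\le6$ we bound the invariant part of this cohomology on a degeneration of type II. Gluing two rational ``halves'' to study such maps is the method of \cite{KLV} in level $2$, where each half is recovered from a hyperelliptic hyperplane section. Our halves are Del Pezzo surfaces of degree $\ell$ blown up along an orbit, and we compute logarithmic forms on them. Their polarizations are equivariant versions of the Du Val linear systems of \cite{ABFS}. The gain is that all genera reduce to at most three elementary statements on a Del Pezzo surface. In levels $7$ and $8$ we specialize instead to elliptic surfaces, adapting a computation of Totaro \cite{To}. The passage from finiteness to injectivity uses the theory of extensions of canonical curves \cite{Wa,ABS,CDS}, applied to the covering curve as in \cite{KLV}, but equivariantly.

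\vspace{0.3cm}
\noindent{\it Organization of the paper.}
In \S\ref{sec:def} we fix the definitions, compute the differential of $r_{g,\ell}$ and explain the exception $(g,\ell)=(4,4)$. In \S\ref{sec:recon} we show how the surface is recovered from the curve, and we treat genus $2$ in levels $7$ and $8$. The halves are constructed in \S\ref{sec:half}, where the main computation is Proposition \ref{prop:half}. They are glued and smoothed in \S\ref{sec:glue}. Section \ref{sec:78} completes levels $7$ and $8$ and concludes the proofs of the statements above.

\section{Surfaces of level $\ell$ and their moduli maps}\label{sec:def}

Throughout, $3\le\ell\le8$ and $G=\langle\sigma\rangle$ is cyclic of order $\ell$. For a $G$-linearized sheaf we write $h^i_G$ for the dimension of the invariant part of $H^i$, and $\chi_G=\sum(-1)^ih^i_G$. The line bundle of an invariant effective divisor is linearized so that its canonical section is invariant.

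\subsection{Definitions and first properties}\label{ss:def}

\begin{definition}
A \emph{$K3$ surface of level $\ell$ and genus $g\geq 2$} is a triple $(S,\sigma,H)$, where
\begin{itemize}
\item $S$ is a $K3$ surface and $\sigma$ is a symplectic automorphism of order $\ell$;
\item $H$ is an ample $G$-linearized line bundle with $H^2=\ell(2g-2)$, and the stabilizer of each point acts trivially on the fibre of $H$.
\end{itemize}
It is \emph{standard} if $H$ is primitive in $\Pic S$.
\end{definition}

The second condition says that $H$ is the pullback of an ample line bundle $L$ of degree $2g-2$ on $X=S/G$. The minimal resolution $\widehat X$ of $X$ is a $K3$ surface. Let $M\subset H^2(\widehat X,\ZZ)$ be the saturation of the lattice of exceptional curves, and $T=M^\perp$. By \cite{Ni}, the exceptional curves span a sublattice of index $\ell$ in $M$, and the lattice $H^2(\widehat X,\ZZ)$, with the classes of these curves and the class defining the cover, is independent of $(S,\sigma)$ up to isometry. The lattice $T$ can be read off from the elliptic $K3$ surfaces with a section of order $\ell$ \cite{GS1,GS2}. One has $T=U\oplus T'$, where $U$ is the hyperbolic plane and $T'$ is as follows:
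\[
\begin{array}{c|l|c|l}
\ell&\text{singularities of }X&\rk M&T'\\ \hline
3&6A_2&12&U\oplus U(3)\oplus A_2(-1)^{\oplus2}\\
4&4A_3+2A_1&14&U\oplus U(4)\oplus\langle-2\rangle^{\oplus2}\\
5&4A_4&16&U\oplus U(5)\\
6&2A_5+2A_2+2A_1&16&U\oplus U(6)\\
7&3A_6&18&\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)\\
8&2A_7+A_3+A_1&18&\langle2\rangle\oplus\langle4\rangle
\end{array}
\]
In particular $h^1_G(\Omega_S)=20-\rk M=2g_\ell-2$.

\begin{lemma}\label{lemma:std}
The triple $(S,\sigma,H)$ is standard if and only if $L\cdot T=\ZZ$, that is, if and only if $\ZZ L\oplus M$ is primitive in $H^2(\widehat X,\ZZ)$.
\end{lemma}

\begin{proof}
Let $S^0\subset S$ be the locus where $G$ acts freely and $X^0=S^0/G\subset\widehat X$. If $L\cdot T\subset d\ZZ$, then $L/d\in T^\vee$ is the orthogonal projection of a class in $H^2(\widehat X,\ZZ)$. Restricting this class to $X^0$ and pulling it back, we see that $d$ divides $H$ in $H^2(S^0,\ZZ)=H^2(S,\ZZ)$. Conversely, let $x\in T$ satisfy $L\cdot x=1$. It is represented by a cycle in $X^0$. As $S^0$ is simply connected and $H_2(G,\ZZ)=0$, the map $H_2(S^0,\ZZ)\to H_2(X^0,\ZZ)$ is onto, and $H$ has degree one on a lift of $x$.
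\end{proof}

By the Torelli theorem, the moduli space $\cF_{g,\ell}$ of standard triples is described by the vectors $L\in T$ with $L^2=2g-2$ and $L\cdot T=\ZZ$, together with the periods in $(L^\perp\cap T)\otimes\CC$ for which every $(-2)$-class of $\Pic\widehat X$ orthogonal to $L$ lies in $M$. It has pure dimension $2g_\ell-3$. A very general member of any component satisfies
\begin{equation}\label{eq:pic}
(\Pic S)^G=\ZZ H.
\end{equation}
In this case $|L|$ is base point free. Otherwise, by \cite{SD}, there would be an elliptic curve of degree one on $X$, whence an invariant curve of degree $\ell<H^2$ on $S$.

\begin{lemma}\label{lemma:irr}
The space $\cF_{g,\ell}$ is irreducible for $\ell\le6$.
\end{lemma}

\begin{proof}
Here $T$ contains $U\oplus U$. By Eichler's criterion \cite[Prop.~3.3]{GHS}, the isometries of $T$ acting trivially on $T^\vee/T$ are transitive on the vectors $L$ above. They extend to $H^2(\widehat X,\ZZ)$ as the identity on $M$. If $L$ lies in the first copy of $U$, the isometry equal to $-1$ on the second copy and to $1$ on its complement fixes $L$ and exchanges the two components of the period domain.
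\end{proof}

For $\ell=7,8$ our arguments will apply to each irreducible component.

\subsection{The differential of the moduli map and the plan of the proof}\label{ss:diff}

A point of $\cP_{g,\ell}$ is a standard triple together with a smooth curve $\widetilde C\subset S$ cut out by an invariant section of $H$. The group $G$ acts freely on $\widetilde C$, which has genus $\tilde g=\ell(g-1)+1$, and $r_{g,\ell}$ records the cover $\widetilde C\to C=\widetilde C/G$. Restriction to $\widetilde C$ and Riemann--Roch on $C$ give
\begin{equation}\label{eq:chi}
h^0_G(\Omega_S\otimes H)-h^1_G(\Omega_S\otimes H)=\chi_G(\Omega_S)+2g-2=2(g-g_\ell),
\end{equation}
since $H^2(\Omega_S\otimes H)=0$.

\begin{proposition}\label{prop:diff}
The kernel and the cokernel of the differential of $r_{g,\ell}$, viewed as a map of smooth stacks, have dimensions $h^1_G(\Omega_S\otimes H)$ and $h^0_G(\Omega_S\otimes H)$ respectively.
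\end{proposition}

\begin{proof}
We have $H^0(\Omega_S(\log\widetilde C))=0$ because the class of $\widetilde C$ is nonzero, so $H^2(T_S(-\log\widetilde C))=0$. Thus the deformations of $(S,\widetilde C)$, and hence the equivariant ones, are unobstructed. The differential is the middle arrow in the exact sequence
\[
0\to H^1(T_S(-H))^G\to H^1(T_S(-\log\widetilde C))^G\to H^1(T_{\widetilde C})^G\to H^2(T_S(-H))^G\to0.
\]
Since $\omega_S$ is equivariantly trivial, Serre duality finishes the proof.
\end{proof}

We denote by $\delta(g,\ell)$ the value of $h^1_G(\Omega_S\otimes H)$ at a general point of $\cF_{g,\ell}$, taking the largest value if there are several components. It is the dimension of the general fibre of $r_{g,\ell}$. By \eqref{eq:chi}, maximal rank means that $\delta(g,\ell)=\max\{0,2(g_\ell-g)\}$. We will bound $\delta(g,\ell)$ from above by specialization, and show that $\delta(g,\ell)=0$ forces generic injectivity. The only lower bound that we need, besides \eqref{eq:GV}, is the following.

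\begin{proposition}\label{prop:44}
One has $\delta(4,4)\ge1$.
\end{proposition}

\begin{proof}
Let $\sigma$ permute cyclically the factors of $Q=(\PP^1)^4$, with coordinates $(x_i:y_i)$ and hyperplane classes $h_i$, and let $H=\sum h_i$. The invariant sections of $H$ have no base points, as they include those defining $Q\to\operatorname{Sym}^4\PP^1$. The section
\[ f_2=x_1y_2x_3y_4-y_1x_2y_3x_4 \]
is anti-invariant. At a singular point of $\{f_2=0\}$ two variables vanish in each monomial, so there are finitely many such points. Hence, for a general invariant section $f_1$, the surface $S=\{f_1=f_2=0\}$ is a smooth $K3$ surface with $H^2=24$. Its $2$-form is the residue of $\bigwedge_i(x_idy_i-y_idx_i)/f_1f_2$. Both the numerator and the denominator change sign under $\sigma$, so $\sigma$ is symplectic. Stabilizers act trivially on the fibres of $H$, since its invariant sections generate it, and $H|_S$ is primitive by the Lefschetz theorem. Thus $(S,\sigma,H)\in\cF_{4,4}$.

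Next we check that every small deformation of this triple is again cut out in $Q$ by an invariant and an anti-invariant section. The sum of the $G$-orbit of $4h_i-H$ is zero, so this class is orthogonal to the period, which is invariant. Hence the classes $h_i$ remain algebraic. As $H^1(S,h_i)=0$, they continue to define an equivariant embedding in $Q$. The restriction $H^0(Q,H)\to H^0(S,H)$ remains surjective, its kernel keeps the same characters, and this kernel continues to cut out the surface.

For any such surface we have the exact sequence
\[ 0\to T_S(-H)\to T_Q|_S(-H)\to\langle f_1,f_2\rangle^\vee\otimes\cO_S\to0. \]
The middle term is $\bigoplus\cO_S(2h_i-H)$, and has no sections since $H\cdot(2h_i-H)=-12$. As $f_1$ is invariant, we get $h^1_G(T_S(-H))\ge1$. This holds on an open subset of the irreducible space $\cF_{4,4}$.
\end{proof}

\section{Recovering the surface from the curve}\label{sec:recon}

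In this section $(S,\sigma,H)$ satisfies \eqref{eq:pic} and $g\ge g_\ell$. Then $H^2\ge20$, unless $g=2$ and $\ell=7,8$, in which cases $H^2=14,16$.

\begin{lemma}\label{lemma:cliff}
Every smooth curve in $|H|$ has Clifford index at least $3$, and equal to $4$ if $H^2=16$.
\end{lemma}

\begin{proof}
For any $D\in\Pic S$ the class $\sum_{i=1}^\ell\sigma^iD$ is a multiple of $H$, whence $2g-2$ divides $H\cdot D$. In particular $H\cdot D$ is even. Suppose that the Clifford index $c$ is smaller than $\lfloor(\tilde g-1)/2\rfloor$. By \cite{GL} and \cite[Lemma~8.3]{Kn}, there is a smooth curve $D\subset S$ with
\[ 0\le D^2\le c+2,\qquad H\cdot D=D^2+c+2. \]
Thus $c$ is even, and for both assertions it suffices to exclude $c\le2$.

Let $D=D_1,\dots,D_s$ be the distinct classes in the orbit of $D$. Their sum is $jH$ with $j=s(H\cdot D)/H^2\ge1$. For $i\ne1$ the class $D-D_i$ is orthogonal to the ample class $H$, so its square is at most $-4$; that is, $D\cdot D_i\ge D^2+2$. Intersecting the sum with $D$ we find
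\[ \frac{(D^2+4)^2}{14}\ \ge\ \frac{(H\cdot D)^2}{H^2}\ \ge\ D^2+\frac{2(s-1)}{s}. \]
If $D^2=0$, then $j\ge1$ gives $s\ge4$, and we get $16/14\ge3/2$. If $D^2=2$ or $4$, then $s\ge2$, and we get $36/14\ge3$ or $64/14\ge5$. All three are false.
\end{proof}

In particular $H$ embeds $S$ in $\PP=\PP^{\tilde g}$ as a projectively normal surface \cite{SD}. We denote its normal bundle by $\cN_S$.

\begin{lemma}\label{lemma:g2}
If $g=2$ and $\ell=7,8$, then $H^0(\Omega_S(1))=0$ and $H^1(\cN_S(-2))=0$. In particular $\delta(2,7)=\delta(2,8)=0$.
\end{lemma}

\begin{proof}
Here $\tilde g=8$ or $9$. We claim that $(S,H)$ is Brill--Noether general, that is, $h^0(D)h^0(D')\le\tilde g$ whenever $H=D+D'$ with $D,D'$ nonzero and effective. As $|H|$ is base point free, we may assume that both factors are at least $2$. Restricting to a smooth curve in $|H|$ and using Lemma \ref{lemma:cliff}, we get $h^0(D)+h^0(D')\le6$. The only case to exclude is $\tilde g=8$ and $h^0(D)=h^0(D')=3$. Then the restriction of $D$ has $h^0=h^1=3$, so $H\cdot D=7$, which is odd.

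By Mukai's theorem on Brill--Noether general $K3$ surfaces \cite{Mu3}, the surface $S$ is a linear section of $\Sigma=G(2,6)$ if $\tilde g=8$, and of $\Sigma=LG(3,6)$ if $\tilde g=9$. Let $k=\dim\Sigma-2$. By Bott's theorem $\Omega_\Sigma(1)$ is acyclic and $H^0(\Omega_\Sigma(2))$ is an irreducible representation. Moreover $H^j(\Omega_\Sigma)$ is $\CC$ for $j=1$ and zero otherwise, and $H^j(\Omega_\Sigma(-i))=0$ for $i>0$ and $j\le k$ by Nakano vanishing. The Koszul complex of $S$ therefore shows that $h^0(\Omega_\Sigma(1)|_S)\le k$ and that $H^0(\Omega_\Sigma(2))\to H^0(\Omega_\Sigma(2)|_S)$ is onto. From
\[ 0\to\cO_S(-1)^{\oplus k}\to\Omega_\Sigma|_S\to\Omega_S\to0 \]
we deduce that $H^0(\Omega_S(1))=0$ and that $H^0(\Omega_\Sigma(2))\to H^0(\Omega_S(2))$ is onto. By irreducibility, every section of $\Omega_\Sigma(2)$ comes from the ambient projective space. Hence $H^0(\Omega_\PP(2)|_S)\to H^0(\Omega_S(2))$ is onto. Projective normality gives $H^1(\Omega_\PP(2)|_S)=0$, so $H^1(\cN_S^\vee(2))=0$, and we conclude by Serre duality and \eqref{eq:chi}.
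\end{proof}

\begin{proposition}\label{prop:recon}
Let $x=(S,\sigma,H,\widetilde C)\in\cP_{g,\ell}$ and $\delta=h^1_G(\Omega_S\otimes H)$.
\begin{itemize}
\item[(a)] The fibre of $r_{g,\ell}$ through $x$ maps injectively to the quotient of $\PP^\delta$ by a finite group. In particular, it is one point if $\delta=0$.
\item[(b)] If $\delta=0$, every invariant threefold extending $S$ as in Corollary \ref{cor:fano} is a cone.
\end{itemize}
\end{proposition}

\begin{proof}
By adjunction $H|_{\widetilde C}\simeq\omega_{\widetilde C}$ equivariantly. Let $V=H^0(\omega_{\widetilde C})$, let $R=\operatorname{Sym}V/I$ be the canonical ring and $\cN$ the normal bundle of the canonical curve, so that $H^0(\cN(-j))=\Hom(I,R)_{-j}$. Since the Clifford index is at least $3$, the ideal $I$ is generated by quadrics and its syzygies are generated by linear ones \cite{Vo,Sc}. It follows that
\begin{equation}\label{eq:N2}
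H^0(\cN(-j))=0\quad\text{for } j\ge2.
\end{equation}
This is clear for $j\ge3$. A nonzero homomorphism of degree $-2$ would send one quadric of a suitable basis to $1$ and the others to $0$. That quadric would occur in no linear syzygy, hence in no syzygy, which is absurd.

By \eqref{eq:N2} and descending induction, $H^0(\cN_S(-2))=0$. Thus the restriction
\begin{equation}\label{eq:res}
H^0(\cN_S(-1))\longrightarrow H^0(\cN(-1))
\end{equation}
is injective. The Euler and normal sequences give an equivariant exact sequence
\begin{equation}\label{eq:euler}
0\to H^0(S,H)^\vee\to H^0(\cN_S(-1))\to H^1(T_S(-1))\to0.
\end{equation}
We claim that \eqref{eq:res} is onto. If $g=2$, this follows from Lemma \ref{lemma:g2}. Otherwise $\tilde g\ge11$. For a $K3$ section of genus at least $11$ and Clifford index at least $3$, the corank $h^0(\cN(-1))-\tilde g$ of the Wahl map equals $h^1(T_S(-1))+1$ by \cite[\S2]{CDS}. So the two sides of \eqref{eq:res} have the same dimension. We conclude that
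\[ B:=\bigl(H^0(\cN(-1))/V^\vee\bigr)^G\quad\text{has dimension }\delta+1. \]

(a) We follow the uniqueness argument of \cite{Wa}, keeping track of $G$. Let $(S',\sigma',H',\widetilde C)$ be any point of the fibre and $t$ an invariant equation of $\widetilde C$ in $S'$. The section ring of $H'$ reduces to $R$ modulo $t$. Choose an equivariant splitting $H^0(H')=V\oplus\CC t$. Then $S'$ is defined by quadrics
\[ q+t\,\varphi(q)+t^2\psi(q),\qquad q\in I_2, \]
where $\varphi\in\Hom(I,R)_{-1}$ is invariant. A change of splitting adds to $\varphi$ an arbitrary element of $(V^\vee)^G$, and rescaling $t$ rescales $\varphi$. Two choices of $\psi$ for the same $\varphi$ are two second order liftings of one first order deformation, so they differ by an element of $\Hom(I,R)_{-2}=0$. In particular the class of $\varphi$ in $B$ is nonzero, because $S'$ is not a cone, and the corresponding point of $\PP(B)$ determines $(S',\sigma',H',\widetilde C)$. This point is well defined up to the automorphisms of $\widetilde C$ commuting with $\sigma$.

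(b) As $S$ is arithmetically Cohen--Macaulay, so is any threefold having $S$ as a hyperplane section. Its equations have the form above, with $q$ now running over the quadrics through $S$ and $\varphi\in H^0(\cN_S(-1))^G$. If $\delta=0$, by \eqref{eq:euler} a change of coordinates makes $\varphi=0$. Then $\psi\in H^0(\cN_S(-2))=0$, and the threefold is a cone.
\end{proof}

\section{Halves of level $\ell$}\label{sec:half}

In this section and the next one, $3\le\ell\le6$.

\subsection{Construction}\label{ss:constr}

Let $W$ be a rational elliptic surface with a section of order $\ell$ and the following singular fibres:
\[
\begin{array}{c|cccc}
\ell&3&4&5&6\\ \hline
\text{fibres}&3I_3+3I_1&2I_4+I_2+2I_1&2I_5+2I_1&I_6+I_3+I_2+I_1
\end{array}
\]
For $\ell=3$ and $4$ one may take
\[ y^2+a_1xy+a_3y=x^3\qquad\text{and}\qquad y^2+a_1xy+a_1a_2y=x^3+a_2x^2, \]
with $a_i$ a general binary form of degree $i$. For $\ell=5,6$ one takes the universal curve over $X_1(\ell)$. In each case there are $g_\ell+1$ singular fibres.

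Let $\sigma$ be the translation by the torsion section. By the height formula \cite[\S11]{SS}, the local contributions of this section add up to $2$. Since its image in the product of the component groups has order $\ell$, they must be
\[ \tfrac23+\tfrac23+\tfrac23,\qquad \tfrac34+\tfrac34+\tfrac12,\qquad \tfrac45+\tfrac65,\qquad \tfrac56+\tfrac23+\tfrac12 \]
respectively. Hence $G$ permutes transitively the components of each fibre. The singular fibres of $W/G$ are thus rational curves with one node, so $W/G$ has Euler number $g_\ell+1$ and $\rk(\Pic W)^G=g_\ell-1$.

The $\ell$ multiples of the section are disjoint $(-1)$-curves, and each component of a fibre meets one of them. Contracting them we obtain a Del Pezzo surface $Z$ of degree $\ell$, with $\rk(\Pic Z)^G=g_\ell-2$. It carries a pencil $\Lambda$ of invariant, reduced anticanonical curves, and $G$ acts freely by translations on the smooth ones. In particular no curve of $Z$ is fixed pointwise by $\sigma$. Set $\cO_Z(1)=\omega_Z^{-1}$. The sections defining $\Lambda$ are invariant, since the residue of a $2$-form along a smooth member is translation invariant. Starting from $\chi_G(\Omega_Z)=2-g_\ell$ and restricting repeatedly to a smooth member, we get
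\begin{equation}\label{eq:chiZ}
\chi_G(T_Z(j))=\chi_G(\Omega_Z(j+1))=(j+1)^2+2-g_\ell.
\end{equation}

\begin{definition}
Let $p\in Z$ be a general point, $P$ its orbit and $E\in\Lambda$ the curve through it. The blow up $\beta:Y\to Z$ of $P$ is called a \emph{half of level $\ell$}.
\end{definition}

We still write $E$ for the strict transform of $E$, and we denote by $A$ the sum of the $\ell$ exceptional curves. Then $E^2=0$ on $Y$, and $\omega_Y(E)$ is equivariantly trivial. For $a\ge0$ set
\[ L_a:=\cO_Y(A+aE)=\beta^*\cO_Z(a)\otimes\cO_Y((1-a)A). \]
We have $L_a\cdot E=\ell$ and $L_a^2=\ell(2a-1)$. Stabilizers act trivially on the fibres of $L_a$, because $G$ acts freely on $A\cup E$.

\subsection{Invariant logarithmic forms}\label{ss:log}

Our aim is to compute the numbers
\[ h^i(a):=h^i_G\bigl(\Omega_Y(\log E)\otimes L_a\bigr). \]
By Serre duality $h^2(a)=0$, since $\Omega_Y(\log E)$ is self-dual and $H^0(\Omega_Y)=0$. We have $\chi_G(\Omega_Y(\log E))=\chi_G(\Omega_Y)=1-g_\ell$. Twisting by $A$ does not change this number, as $\Omega_Y(\log E)$ has degree $0$ on each exceptional curve. The restriction of $\Omega_Y(\log E)\otimes L_a$ to $E$ is an extension of $L_a|_E$ by itself, so it has $h^0_G=2$ and no $H^1$. Therefore
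\begin{equation}\label{eq:chiY}
h^0(a)-h^1(a)=2a+1-g_\ell,\qquad h^0(a)\le h^0(a+1),\qquad h^1(a)\ge h^1(a+1).
\end{equation}
The residue sequence and the isomorphism $\Omega_Y(E)\simeq T_Y$ give moreover
\begin{equation}\label{eq:resY}
h^0(a)\le1+h^0_G(T_Y\otimes L_{a-1})\quad\text{for }a\ge1.
\end{equation}
Below, $x,y$ are local coordinates on $Z$ centred at $p$, with $E=\{x=0\}$.

\begin{lemma}\label{lemma:one}
One has $h^0(1)=0$. If $\ell=6$, the bundle $\Omega_Y(\log E)\otimes L_1$ has no nonzero section invariant under $\sigma^2$ either.
\end{lemma}

\begin{proof}
A section of this bundle gives a section $\alpha$ of $\Omega_Z(\log E)(1)$. Write it locally as $u\,dx/x+w\,dy$. In the chart $x=sy$ of the blow up it becomes $u\,(ds/s+dy/y)+w\,dy$, which is regular along $y=0$ only if $u(p)=0$. The same holds at each point of $P$, so the residue of $\alpha$ is a section of $\cO_E(1)(-P)$. This line bundle has degree $0$ and is nontrivial for general $p\in E$. Hence the residue vanishes and $\alpha\in H^0(\Omega_Z(1))=H^0(T_Z)$.

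If $\ell\le5$, this space is zero. If $\ell=6$, the surface $Z$ is toric and $H^0(T_Z)$ is the Lie algebra of the torus. The hexagon of lines is the image of the fibre of type $I_6$, so $\sigma$ rotates it with order $6$. The eigenvalues of $\sigma$ on $H^0(T_Z)$ are therefore the primitive sixth roots of unity.
\end{proof}

\begin{lemma}\label{lemma:fields}
Let $\ell=3$ or $4$. The space $U_1=H^0(T_Z(1))^G$ has dimension $2$, and no nonzero element of it vanishes at $p$. If $\ell=3$, the space $U_2=H^0(T_Z(2))^G$ has dimension $6$.
\end{lemma}

\begin{proof}
Note that $H^2(T_Z(j))=0$ for $j\ge0$.

If $\ell=4$, write $Z=\{\sum z_i^2=\sum\lambda_iz_i^2=0\}\subset\PP^4$, with distinct $\lambda_i$. By the normal sequence, $H^1(T_Z(1))$ is the quotient of $H^0(\cO_Z(3))^{\oplus2}$ by the multiples of the vectors $(z_i,\lambda_iz_i)$. A monomial involving two distinct variables is zero in this quotient, in either summand, and such monomials span $H^0(\cO_Z(3))$. Hence $H^1(T_Z(1))=0$, and $\dim U_1=2$ by \eqref{eq:chiZ}.

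If $\ell=3$, then $Z=\{f=0\}$ is a cubic surface and $H^1(T_Z(j))$ is, for $j\geq 0$, the part of degree $j+3$ of the Jacobian ring. It has dimension $1$ for $j=1$ and $0$ for $j=2$. Thus \eqref{eq:chiZ} gives $\dim U_1\le2$ and $\dim U_2=6$. As $H^0(\cO_E(1))$ is the regular representation, there are coordinates $z_0,\dots,z_3$ on which $\sigma$ has eigenvalues $1,1,\zeta,\zeta^2$, with $\zeta$ a primitive cube root of unity. The form $f$ is invariant, for otherwise $Z$ would contain the pointwise fixed line $z_2=z_3=0$. So $f_{z_1}\partial_{z_0}-f_{z_0}\partial_{z_1}$ and $f_{z_3}\partial_{z_2}-f_{z_2}\partial_{z_3}$ belong to $U_1$. They are independent, since they annihilate $f$ and no nonzero multiple of the Euler field does. Thus $\dim U_1=2$.

In both cases, if $s_0,s_1$ span $\Lambda$, then $v_1=s_0\,ds_1-s_1\,ds_0$ is an invariant section of $\Omega_Z(2)=T_Z(1)$. It is tangent to the members of $\Lambda$, and has isolated zeros because they are reduced. A section that is generically proportional to $v_1$ is therefore a constant multiple of it. Hence a basis of $U_1$ is independent at a general point.
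\end{proof}

\begin{lemma}\label{lemma:three}
If $\ell=3$, then $h^0_G(T_Y\otimes L_2)\le1$.
\end{lemma}

\begin{proof}
In the chart $x=sy$ the field $u\,\partial_x+w\,\partial_y$ becomes $y^{-1}(u-sw)\,\partial_s+w\,\partial_y$. So an invariant section of $T_Y\otimes L_2$ is an element $v=u\,\partial_x+w\,\partial_y$ of $U_2$ such that
\begin{equation}\label{eq:jet}
v=c\,(x\partial_x+y\partial_y)+(\text{terms of order at least }2)\quad\text{for some } c\in\CC.
\end{equation}
The kernel of the restriction of $U_2$ to $E$ is $xU_1$, so its image $\overline U$ has dimension $4$. On $E\subset Z$ we have
\[ 0\to\cO_E(2)\to T_Z(2)|_E\to\cO_E(3)\to0, \]
with $h^0_G(\cO_E(2))=2$. Hence the normal components $u|_E$ of the elements of $\overline U$ span a space of dimension at least $2$, and vanishing to order two at the general point $p\in E$ imposes two conditions on them. The condition $w(p)=0$ is independent of these two. Indeed, if $s_1$ defines a member of $\Lambda$ other than $E$, then $s_1v_1$ is tangent to $E$ and does not vanish at $p$. So the restrictions to $E$ of the solutions of \eqref{eq:jet} lie in a space of dimension one.

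A solution vanishing on $E$ has the form $xv'$ with $v'\in U_1$. Comparison with \eqref{eq:jet} gives $c=0$ and $v'(p)=0$, whence $v'=0$ by Lemma \ref{lemma:fields}.
\end{proof}

\begin{proposition}\label{prop:half}
One has $h^0(0)=h^0(1)=0$. Moreover:
\begin{itemize}
\item[(a)] if $\ell=5,6$, then $h^1(a)=0$ for $a\ge1$;
\item[(b)] if $\ell=4$, then $h^1(1)=1$, and $h^1(a)=0$ for $a\ge2$;
\item[(c)] if $\ell=3$, then $h^0(2)=h^1(2)\le1$, and $h^1(a)=0$ for $a\ge3$.
\end{itemize}
\end{proposition}

\begin{proof}
The first assertion, part (a) and the value of $h^1(1)$ in (b) follow from Lemma \ref{lemma:one} and \eqref{eq:chiY}. Invariant sections of $T_Y\otimes L_1$ are elements of $U_1$ vanishing at $p$. For $\ell=3,4$, Lemma \ref{lemma:fields} and \eqref{eq:resY} thus give $h^0(2)\le1$. For $\ell=3$, Lemma \ref{lemma:three} and \eqref{eq:resY} give $h^0(3)\le2$. Now apply \eqref{eq:chiY} again.
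\end{proof}

\section{Unions of two halves and their smoothings}\label{sec:glue}

Fix integers $a,b\ge0$ with $a+b=g-1$. Let $Y$ be a half of level $\ell$, and let $Y'$ be a second copy of $Y$ on which the generator of $G$ acts as $\sigma^{-1}$. Choose an origin on $E$. For $c\in E$ the involution $\iota_c(z)=c-z$ conjugates every translation to its inverse. Hence $G$ acts on the surface
\[ S_0:=Y\sqcup_EY' \]
obtained by gluing along $\iota_c$.

The linearized normal bundle $\cO_E(E)$ descends to a line bundle of degree $0$ on $E/G$, and $\iota_c$ acts as $-1$ on $\Pic^0(E/G)$. So for every $c$ the sheaf
\[ T^1_{S_0}=\cO_E(E)\otimes\iota_c^*\cO_E(E) \]
is \emph{equivariantly} trivial. The dualizing sheaf of $S_0$ is equivariantly trivial as well.

The bundles $L_{a+1}|_E$ and $L_b|_E$ descend to line bundles of degree $1$ on $E/G$. We choose $c$ so that $\iota_c$ identifies these two. Then the pair $(L_{a+1},L_b)$ defines a $G$-linearized line bundle $H_0$ on $S_0$, with
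\[ H_0^2=\ell(2a+1)+\ell(2b-1)=\ell(2g-2), \]
and stabilizers act trivially on its fibres.

\begin{lemma}\label{lemma:smooth}
There is a proper family $\cS\to\DD$ over a disc, with smooth total space, central fibre $S_0$ and smooth $K3$ surfaces as other fibres, to which the action of $G$ and the linearized bundle $H_0$ extend fibrewise.
\end{lemma}

\begin{proof}
Since $T^1_{S_0}$ is trivial, by \cite[Thm.~5.10]{Fr} the Kuranishi space of $S_0$ has a smooth component $\cV$ containing a smooth divisor $\cD$ with the following properties. The points of $\cV\setminus\cD$ are smooth $K3$ surfaces, those of $\cD$ are the locally trivial deformations with trivial $T^1$, and the normal space of $\cD$ at the origin is $H^0(T^1_{S_0})$. A disc transversal to $\cD$ gives a family with smooth total space. There are no vector fields on $S_0$, because $H^0(T_Y(-\log E))=H^0(\Omega_Y(\log E))=0$. So the Kuranishi family is universal and $G$ acts on it.

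Let $\rho$ be the projection of the family over $\cV$. The class $c_1(H_0)$ extends to the total space, and its image in the line bundle $R^2\rho_*\cO$ is a section $\phi$. The bundle $H_0$ extends over any disc contained in the $G$-invariant hypersurface $\cV_H=\{\phi=0\}$. Varying $c$ gives a curve in $\cD$. Along it $R^2\rho_*\cO$ is identified with $H^1(\cO_E)$, and $\phi$ is, up to sign, the logarithm of $L_{a+1}|_E\otimes\iota_c^*L_b|_E^{-1}\in\Pic^0E$. Its derivative with respect to $c$ is nonzero, as $L_b\cdot E\neq0$. Thus $\cV_H$ is smooth and transversal to $\cD$.

The tangent space of $\cV_H$ maps equivariantly onto $H^0(T^1_{S_0})$, on which $G$ acts trivially. Hence the fixed locus $\cV_H^G$, which is smooth, contains a disc $\DD$ transversal to $\cD$. The extension $\cH$ of $H_0$ over $\DD$ is unique, because $H^1(\cO_{S_0})=0$. So the linearization of $H_0$ extends to an isomorphism $\sigma^*\cH\simeq\cH$. Its $\ell$-th power is a unit on $\DD$ with value $1$ at the origin, and dividing by an $\ell$-th root of this unit we obtain a linearization.
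\end{proof}

\begin{proposition}\label{prop:bound}
There is a triple $(S,\sigma,H)\in\cF_{g,\ell}$ such that, for every $i$ and every subgroup $G'\subset G$,
\begin{equation}\label{eq:bound}
h^i_{G'}(\Omega_S\otimes H)\le h^i_{G'}\bigl(\Omega_Y(\log E)\otimes L_a\bigr)+h^i_{G'}\bigl(\Omega_Y(\log E)\otimes L_b\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Take the family of Lemma \ref{lemma:smooth}. The sheaf $\Omega^{\log}=\Omega_{\cS/\DD}(\log S_0)$ is locally free. It restricts to $\Omega_{S_t}$ on the smooth fibres and to $\Omega_Y(\log E)$ on each of $Y$ and $Y'$. The ideal of $Y'$ in $S_0$ is $\cO_Y(-E)$, so there is an equivariant exact sequence
\[ 0\to\Omega_Y(\log E)\otimes L_a\to\Omega^{\log}|_{S_0}\otimes H_0\to\Omega_{Y'}(\log E)\otimes L_b\to0. \]
By semicontinuity, \eqref{eq:bound} holds for $(S_t,H_t)$ when $t\neq0$ is small. The action on $S_t$ is symplectic and stabilizers act trivially on the fibres of $H_t$, since the corresponding properties hold on $S_0$.

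We check that $H_t$ is primitive. Let $e$ be a component of $A$ and $\lambda$ a line of $Z$. The class $v=e-\beta^*\lambda$ satisfies $v\cdot E=0$, so $(v,0)$ comes from $H^2(S_0,\ZZ)$ and induces a class in $H^2(S_t,\ZZ)$. Its intersection with $H_t$ is $L_{a+1}\cdot v=-1$.

Finally, let $(S,\sigma,H)$ be a very general small deformation of $(S_t,\sigma,H_t)$. It satisfies \eqref{eq:pic} and \eqref{eq:bound}. As $H^2>0$, the surface $S$ is projective and has an invariant ample class, so $H$ or $H^{-1}$ is ample. The second case is excluded by semicontinuity, because $H^0(S_0,H_0^{-1})=0$.
\end{proof}

\begin{thm}\label{thm:low}
Let $3\le\ell\le6$. Then $\delta(4,3)=3$ and $\delta(6,3)=\delta(4,4)=1$. In all other cases $\delta(g,\ell)=\max\{0,2(g_\ell-g)\}$.
\end{thm}

\begin{proof}
We apply Propositions \ref{prop:half} and \ref{prop:bound} with $G'=G$ and the following choices. By Lemma \ref{lemma:irr}, the resulting bounds hold at the general point of $\cF_{g,\ell}$.
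\[
\begin{array}{c|c|c|l}
\ell&g&(a,b)&\text{bound for }\Omega_S\otimes H\\ \hline
\text{any}&2,\ 3&(g-2,1)&h^0_G=0\\
5,\ 6&\ge3&(1,g-2)&h^1_G=0\\
4&4&(1,2)&h^1_G\le1\\
4&\ge5&(2,g-3)&h^1_G=0\\
3&4&(1,2)&h^0_G\le1\\
3&6&(2,3)&h^1_G\le1\\
3&\ge7&(3,g-4)&h^1_G=0
\end{array}
\]
In view of \eqref{eq:chi}, Proposition \ref{prop:44} and \eqref{eq:GV}, this proves the theorem except for $(g,\ell)=(5,3)$.

For that case, let $(S,\sigma,H)\in\cF_{3,6}$ be the triple given by Proposition \ref{prop:bound} for $a=b=1$. As $H^2=24$, we have $(S,\sigma^2,H)\in\cF_{5,3}$. By \eqref{eq:bound} for $G'=\langle\sigma^2\rangle$ and Lemma \ref{lemma:one}, the bundle $\Omega_S\otimes H$ has no $\sigma^2$-invariant sections. Hence $\delta(5,3)=0$ by \eqref{eq:chi}.
\end{proof}

\section{Levels $7$ and $8$, and end of the proofs}\label{sec:78}

For $\ell=7,8$ the lattice $T$ has signature $(3,1)$. It contains no isotropic plane, so degenerations of type II are not available. We use an elliptic surface in each component of $\cF_{g,\ell}$ instead.

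\begin{lemma}\label{lemma:iso}
Let $\ell=7$ or $8$, and let $L\in T$ satisfy $L^2>0$ and $L\cdot T=\ZZ$. Then there is $F\in T$ with $F^2=0$ and $L\cdot F=1$.
\end{lemma}

\begin{proof}
Let $\mathfrak o$ be the ring of integers of $\QQ(\sqrt{-7})$ if $\ell=7$, and of $\QQ(\sqrt{-2})$ if $\ell=8$. Then $T'$ is $\mathfrak o$ with the quadratic form $2\Nm$. Let $e,f$ be the standard basis of $U$ and write $L=-ne+mf+\gamma$, with $m,n\in\ZZ$ and $\gamma\in\mathfrak o$. For $\xi,\theta\in\mathfrak o$ the vector
\[ F=\Nm(\xi)\,e-\Nm(\theta)\,f+\xi\bar\theta \]
is isotropic, and
\[ L\cdot F=q(\xi,\theta):=m\Nm(\xi)+n\Nm(\theta)+\Tr(\xi\bar\theta\bar\gamma). \]
As $\Nm(\gamma)-mn=L^2/2>0$, the integral quadratic form $q$ has signature $(2,2)$. The vectors $F$ generate $T$, so the values of $q$ have no common factor. Thus $q$ takes a unit value over each $\ZZ_p$. Multiplying $(\xi,\theta)$ by a unit of $\mathfrak o\otimes\ZZ_p$ multiplies this value by its norm. If $p$ is unramified, every unit of $\ZZ_p$ is such a norm. At the unique ramified prime the norms of units form a subgroup of index $2$ that does not contain $-1$. Hence one of the numbers $\pm1$ is represented by $q$ over every $\ZZ_p$. A nondegenerate indefinite integral form in at least four variables represents every nonzero integer that it represents everywhere locally \cite[Ch.~9, Thm.~1.5]{Ca}. It remains to change the sign of $F$ if necessary.
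\end{proof}

\begin{thm}\label{thm:high}
If $\ell=7$ or $8$, then $\delta(g,\ell)=0$ for all $g\ge2$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma:g2} we may assume $g\ge3$. Fix a component of $\cF_{g,\ell}$, with polarization $L\in T$, and take $F$ as in Lemma \ref{lemma:iso}. The orthogonal complement of $\langle L,F\rangle\simeq U$ in $T$ is positive definite of rank $2$. With its two orientations, it defines a point in each component of the period domain of $L^\perp\cap T$. At these points $\Pic\widehat X=U\oplus M$, and the orthogonal complement of $L$ in $\Pic\widehat X$ is $\langle2-2g\rangle\oplus M$. Since $g\ge3$, all its $(-2)$-classes lie in $M$. So one of the two points is a triple $(S,\sigma,H)$ in the given component, and it suffices to prove that $h^1_G(\Omega_S\otimes H)=0$ for it.

By \cite{SD}, the existence of an isotropic class of degree one gives $L=gE+\Gamma$ on $\widehat X$, where $|E|$ is an elliptic pencil and $\Gamma$ a section. As $L\cdot\Gamma=g-2>0$, the exceptional curves are disjoint from $\Gamma$ and contained in fibres. The fibres of $X\to\PP^1$ have degree one, so they are irreducible. The fibres of $\widehat X$ have $18$ further components in all. The Euler number of a singular fibre is at least its number of components, so there are at most $24-18=6$ singular fibres.

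Let $\tau:S\to\PP^1$ be the composite map. The curve $\Gamma$ lifts to $\ell$ disjoint sections $\Gamma_1,\dots,\Gamma_\ell$, so $\tau$ is an elliptic fibration, smooth wherever $\widehat X\to\PP^1$ has a smooth fibre. The group $G$ acts freely on the general fibre, hence by translations. Thus $\tau$ has a section of order $\ell>4$, and its singular fibres are all of type $I_n$ \cite[\S7]{SS}. The group $G$ rotates each of them, transitively on the components and so on the nodes. Therefore the set $\Delta$ of all nodes consists of at most six orbits, lying over distinct points of $\PP^1$.

Twisting the cotangent sequence of $\tau$ by $H=\tau^*\cO(g)\otimes\cO_S(\sum\Gamma_i)$, we get
\[ 0\to H\otimes\tau^*\cO(-2)\to\Omega_S\otimes H\to \mathcal I_\Delta\otimes H\otimes\tau^*\cO(2)\to0. \]
The derived direct image of $\cO_{\widehat X}(\Gamma)$ on $\PP^1$ is $\cO_{\PP^1}$, so
\[ H^i(H\otimes\tau^*\cO(j))^G=H^i(\PP^1,\cO(g+j)). \]
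This vanishes for $i=1$ and $j=\pm2$. The invariant sections of $H\otimes\tau^*\cO(2)$ are the products of binary forms of degree $g+2$ with the equation of $\sum\Gamma_i$, which does not vanish on $\Delta$. As $g+3\ge6$, they separate the orbits in $\Delta$. Hence both outer terms of the sequence have $h^1_G=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exc} and of Corollary \ref{cor:fano}]
Outside the three exceptional cases, Theorems \ref{thm:low} and \ref{thm:high} give $\delta(g,\ell)=\max\{0,2(g_\ell-g)\}$. If $g\le g_\ell$, the differential of $r_{g,\ell}$ is generically surjective by \eqref{eq:chi} and Proposition \ref{prop:diff}. If $g\ge g_\ell$, the fibre through a very general point is a single point by Proposition \ref{prop:recon}(a), so $r_{g,\ell}$ is birational onto its image. In the same range Proposition \ref{prop:recon}(b) gives Corollary \ref{cor:fano}.

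For $(g,\ell)=(4,4)$ and $(4,3)$, Theorem \ref{thm:low} and \eqref{eq:chi} show that the cokernel of the differential has dimension one at a general point, so the image is a divisor. For $(g,\ell)=(4,4)$ and $(6,3)$, a very general fibre has pure dimension one, and by Proposition \ref{prop:recon}(a) it maps injectively to a finite quotient of $\PP^1$. It is therefore an irreducible rational curve, and so is a general fibre.
\end{proof}

\begin{thebibliography}{ABFS}

\bibitem[ABFS]{ABFS} E.~Arbarello, A.~Bruno, G.~Farkas, G.~Sacc\`a, \emph{Explicit Brill--Noether--Petri general curves}, Comment. Math. Helv. \textbf{91} (2016).

\bibitem[ABS]{ABS} E.~Arbarello, A.~Bruno, E.~Sernesi, \emph{On hyperplane sections of $K3$ surfaces}, Algebr. Geom. \textbf{4} (2017).

\bibitem[Be]{Be} A.~Beauville, \emph{Fano threefolds and $K3$ surfaces}, in: The Fano Conference, Univ. Torino, 2004.

\bibitem[Ca]{Ca} J.~W.~S.~Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

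\bibitem[CDS]{CDS} C.~Ciliberto, T.~Dedieu, E.~Sernesi, \emph{Wahl maps and extensions of canonical curves and $K3$ surfaces}, J. Reine Angew. Math. \textbf{761} (2020).

\bibitem[CLM]{CLM} C.~Ciliberto, A.~F.~Lopez, R.~Miranda, \emph{Projective degenerations of $K3$ surfaces, Gaussian maps, and Fano threefolds}, Invent. Math. \textbf{114} (1993).

\bibitem[FV]{FV} G.~Farkas, A.~Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Ann. \textbf{354} (2012).

\bibitem[Fr]{Fr} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. \textbf{118} (1983).

\bibitem[GS1]{GS1} A.~Garbagnati, A.~Sarti, \emph{Symplectic automorphisms of prime order on $K3$ surfaces}, J. Algebra \textbf{318} (2007).

\bibitem[GS2]{GS2} A.~Garbagnati, A.~Sarti, \emph{Elliptic fibrations and symplectic automorphisms on $K3$ surfaces}, Comm. Algebra \textbf{37} (2009).

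\bibitem[GV]{GV} A.~Garbagnati, A.~Verra, \emph{Views on level $\ell$ curves, $K3$ surfaces and Fano threefolds}, arXiv:2108.12215.

\bibitem[GL]{GL} M.~Green, R.~Lazarsfeld, \emph{Special divisors on curves on a $K3$ surface}, Invent. Math. \textbf{89} (1987).

\bibitem[GHS]{GHS} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009).

\bibitem[Kn]{Kn} A.~L.~Knutsen, \emph{On $k$th order embeddings of $K3$ surfaces and Enriques surfaces}, Manuscripta Math. \textbf{104} (2001).

\bibitem[KLV]{KLV} A.~L.~Knutsen, M.~Lelli-Chiesa, A.~Verra, \emph{Half Nikulin surfaces and moduli of Prym curves}, J. Inst. Math. Jussieu \textbf{20} (2021).

\bibitem[Mu1]{Mu1} S.~Mukai, \emph{Curves, $K3$ surfaces and Fano $3$-folds of genus $\le10$}, in: Algebraic geometry and commutative algebra I, Kinokuniya, 1988.

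\bibitem[Mu2]{Mu2} S.~Mukai, \emph{Curves and $K3$ surfaces of genus eleven}, in: Moduli of vector bundles, Dekker, 1996.

\bibitem[Mu3]{Mu3} S.~Mukai, \emph{New developments in the theory of Fano threefolds: vector bundle method and moduli problems}, Sugaku Expositions \textbf{15} (2002).

\bibitem[Ni]{Ni} V.~V.~Nikulin, \emph{Finite automorphism groups of K\"ahler $K3$ surfaces}, Trans. Moscow Math. Soc. \textbf{38} (1980).

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of $K3$ surfaces}, Amer. J. Math. \textbf{96} (1974).

\bibitem[Sc]{Sc} F.-O.~Schreyer, \emph{A standard basis approach to syzygies of canonical curves}, J. Reine Angew. Math. \textbf{421} (1991).

\bibitem[SS]{SS} M.~Sch\"utt, T.~Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math. \textbf{60} (2010).

\bibitem[To]{To} B.~Totaro, \emph{Bott vanishing for algebraic surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020).

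\bibitem[Vo]{Vo} C.~Voisin, \emph{Courbes t\'etragonales et cohomologie de Koszul}, J. Reine Angew. Math. \textbf{387} (1988).

\bibitem[Wa]{Wa} J.~Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. \textbf{6} (1997).

\end{thebibliography}

\end{document}
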